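\documentclass{article}
\usepackage[left=3.18cm,right=3.18cm,top=2.54cm,bottom=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz-cd,hyperref}

\newcommand\QQ{\mathbf{Q}}
\newcommand\RR{\mathbf{R}}
\newcommand\ZZ{\mathbf{Z}}
\newcommand\CP{\mathbf{CP}}
\newcommand\cB{\mathcal{B}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\deR}{deR}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\inter}{int}

\begin{document}
\title{\textbf{Characterization of differential K-theory in a single dimension}}
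\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu proved that the character diagram determines differential K-theory as a functor on all compact manifolds and all smooth maps. We prove that, for every $n$, the diagram already determines it on compact $n$-manifolds without closed components, with naturality required only for embeddings and constant maps. The same holds in even degrees for every rationally even cohomology theory of finite type. Under naturality for all smooth maps, the result for K-theory includes the closed $n$-manifolds when $n$ is even. Examples show that closed manifolds cannot be included under the weaker naturality, and that in a single dimension the flat arrow of the diagram cannot be omitted.
\end{abstract}

\section{Introduction}
In this paper we show that the axiomatic characterization of differential K-theory is local: it holds one dimension at a time, and it needs little more than restriction to submanifolds of that dimension.

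Throughout, $E$ is a spectrum whose homotopy groups are finitely generated, and finite in odd degrees. Examples are $K$, $KO$, $MU$, $MSpin$, the sphere spectrum, and all their even suspensions. For a compact manifold $M$, let $\Omega^r(M)$ be the sum over $k$ of the $(r+k)$-forms with values in $\pi_kE\otimes\RR$. Let $H^r(M)=E^r(M)\otimes\RR$ be the cohomology of this complex, $c:E^r\to H^r$ the Chern--Dold character, and $\Omega^r_E$ the group of closed forms with class in the image of $c$. The \textbf{character diagram} of Simons and Sullivan \cite{SS08,SS10} is the following commutative diagram, whose diagonals are short exact and whose upper boundary is the Bockstein sequence.
\[
\begin{tikzcd}[column sep=small]
& E^{-1}_{\RR/\ZZ} \ar[rr,"\beta"]\ar[dr,hook,"j"] && E^0 \ar[dr,"c"] & \\
H^{-1} \ar[ur,"\text{mod }\ZZ"]\ar[dr,"\deR"'] && \hat E \ar[ur,two heads,"\delta"]\ar[dr,two heads,"ch"] && H^0\\
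& \Omega^{-1}/\Omega^{-1}_E \ar[rr,"d"']\ar[ur,hook,"i"] && \Omega^0_E \ar[ur,"\deR"'] &
\end{tikzcd}
\]

Fix $n\ge1$. Let $\cM_n$ be the category whose objects are the compact $n$-manifolds with corners, and whose morphisms are \emph{only the embeddings and the constant maps}. Let $\cO_n$ be the full subcategory of manifolds without closed components. Our main result is the following.

\begin{theorem}[Local uniqueness]\label{main}
For every $n\ge 1$, there is exactly one equivalence between any two differential $E$-functors on $\cO_n$.
\end{theorem}

A \textbf{differential $E$-functor} on a category of manifolds is a contravariant functor $\hat E$ to abelian groups, with natural homomorphisms $i,j,\delta,ch$ forming the character diagram. An \textbf{equivalence} is a natural homomorphism $\Phi:\hat E'\to\hat E$ with $\Phi i'=i$, $\Phi j'=j$, $\delta\Phi=\delta'$ and $ch\,\Phi=ch'$. It is invertible by the five lemma. Thus every differential $E$-functor on $\cO_n$ is canonically the restriction of the Hopkins--Singer theory \cite{HS05}. In particular it acquires pull-backs along all smooth maps and satisfies the homotopy formula, although neither was assumed.

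If more naturality is assumed, the conclusion improves.

\begin{theorem}\label{smooth}
\begin{enumerate}[(1)]
\item If both functors in Theorem \ref{main} are differential $E$-functors for all smooth maps between objects of $\cO_n$, then the equivalence commutes with all these maps.
\item Consider two differential K-functors on the category of all compact $n$-manifolds with corners and all smooth maps. There is at most one equivalence between them. It exists if $n$ is even. If $n$ is odd, an equivalence exists on the full subcategory of manifolds without closed orientable components.
\end{enumerate}
\end{theorem}

The closest earlier result is that of Hu \cite{Hu22}, who answered a question of \cite{SS10} by proving uniqueness for $E=K$ on compact manifolds of all dimensions with all smooth maps. We recover it in Corollary \ref{global}. Hu builds on Bunke and Schick \cite{BS10,BS10c}, who prove uniqueness for rationally even theories from axioms in which $j$ does not appear. Both proofs pull back universal classes from manifolds of unbounded dimension that approximate a classifying space, and both use the homotopy formula on $[0,1]\times M$. Neither tool is available on $\cO_n$. In fact, uniqueness under the axioms without $j$ is false there: on $\cO_{2m}$ they have at least $m$ inequivalent solutions for K-theory (Proposition \ref{noj}).

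For ordinary cohomology, Simons and Sullivan \cite{SS08} construct the equivalence by restricting to neighbourhoods of cycles on which the underlying class vanishes, so their argument is already local. A K-theory class need not vanish near a cycle, so that argument does not carry over. Categories of embeddings in a fixed dimension are also the setting in which differential cohomology enters locally covariant field theory \cite{BSS17}.

Our proof begins, as in Mata \cite{Ma20}, by viewing the difference of two functors as an extension that has to be split. The arrow $j$ splits it over torsion classes. We show that every class is bordant to a torsion class, by a bordism that also carries a prescribed homology class against which the splitting is tested. Such a bordism has dimension $n+1$, so the functors cannot be evaluated on it. We transport the splitting along the level sets of a Morse function instead, after deleting the critical points. Defining $\RR/\ZZ$-periods by bordisms goes back, in K-theory, to \cite{SS18}, and our use of non-proper submersions is in the spirit of \cite{GMTW09}.

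Theorem \ref{main} fails with $\cM_n$ in place of $\cO_n$ for every $n\geq3$ (Proposition \ref{closedfail}). We do not treat odd degrees, where uniqueness fails even globally \cite{BS10}. One case is left open: we do not know whether, for odd $n$, the equivalence in Theorem \ref{smooth}(2) always exists on closed orientable manifolds too.

\subsection*{Organization}
Section \ref{sec2} contains the bordism theory. In Section \ref{sec3} we turn a pair of differential $E$-functors into a system of torsors on $n$-manifolds, and in Section \ref{sec4} we define its holonomy along bordisms. The two theorems are proved in Section \ref{sec5}. Section \ref{sec6} gives the counterexamples.

\section{Bordism of manifolds with homology classes}\label{sec2}
Manifolds are smooth, and need not be connected or orientable. In this section $C$ is an arbitrary spectrum and $C_*$ is its unreduced homology theory. We call $C$ \textbf{rationally odd} if $\pi_{k}C\otimes\QQ=0$ for all even $k$.

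\subsection{Locally zero classes}
\begin{definition}
A $C$-homology class on a manifold $W$, absolute or relative to part of $\partial W$, is \textbf{locally zero} if its image in $C_*(W,W\setminus p)$ vanishes for every interior point $p$. We write $\bar C_*$ for the subgroup of such classes.
\end{definition}

It suffices to check one point in each component. If $W$ has no closed components, then every absolute class is locally zero. A locally zero class lifts to the complement of finitely many interior points or disjoint balls, and two lifts differ by a class carried by small spheres around them.

For a pair of spaces $(Z,Z')$, let $\cB^k_r(Z,Z')$ be the bordism group of triples $(W,z,\zeta)$, where $W$ is a compact $r$-manifold and
\[
z:(W,\partial W)\to(Z,Z'),\qquad \zeta\in C_{r-k}(W,\partial W).
\]
Boundaries carry the class $\partial\zeta$, and the inverse of a triple is obtained by negating $\zeta$. Let $\bar\cB^k_r(Z,Z')$ be the group obtained by requiring all classes, including those on bordisms, to be locally zero.

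\begin{lemma}\label{thom}
Both $\cB^k_*$ and $\bar\cB^k_*$ are homology theories represented by Thom spectra. If $C$ is rationally odd, then $\bar\cB^k_r(pt)\otimes\QQ=0$ for $r\equiv k \pmod 2$.
\end{lemma}
\begin{proof}
Let $B\to BO$ be the fibration whose fibre over a virtual vector space $\nu$ of rank zero is $\Omega^\infty(S^{-\nu}\wedge\Sigma^kC)$. By Atiyah duality \cite{At61}, elements of $C_{r-k}(W,\partial W)$ correspond to vertical homotopy classes of lifts to $B$ of the stable normal bundle of $W$. The boundary map corresponds to restriction. Locally zero classes correspond to lifts to the subfibration $\bar B$ with fibre the identity component $Y=\Omega^\infty_0\Sigma^kC$. The first claim is now the Pontryagin--Thom theorem \cite[Chapter II]{St68}.

The Thom isomorphism gives $\bar\cB^k_r(pt)\otimes\QQ=H_r(\bar B;\QQ^w)$, where $w$ is the orientation character. By \cite{MM65}, $H_*(Y;\QQ)=\bigoplus_l\Sym^l(\pi_*Y\otimes\QQ)$, with graded symmetric powers. A reflection has degree $-1$, so the generator of $\pi_1BO$ acts on $\Sym^l$ by $(-1)^l$. Since $H_*(BO;\QQ^w)=0$, only odd $l$ contribute to the Serre spectral sequence. Now $H_*(BO;\QQ)$ lies in even degrees, and $\pi_*Y\otimes\QQ$ lies in degrees congruent to $k+1$ modulo $2$. So all contributions have total degree congruent to $k+1$.
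\end{proof}

\begin{lemma}\label{surgery}
In either theory, one passes from a triple to any bordant triple by gluing to the boundary a bordism mapped into $Z'$, and then performing finitely many interior surgeries. For each surgery, from $(W,z,\zeta)$ to $(W',z',\zeta')$, write
\[
W=W_0\cup(S^{p-1}\times D^q),\qquad W'=W_0\cup(D^p\times S^{q-1}).
\]
Then the following hold.
\begin{enumerate}[(i)]
\item The maps $z,z'$ are homotopic on $W_0$, and null-homotopic on the exchanged pieces.
\item The classes $\zeta,\zeta'$ have the same image in $C_*(W_0,\partial W_0)$.
\item In the theory $\bar\cB$, both come from a single class in $\bar C_*(W_0,\partial W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard a bordism with boundary $W\cup R\cup W'$ as a bordism relative to the boundary from $W\cup R$ to $W'$, and decompose it into handles. The trace of one surgery is the union of $W_0\times[0,1]$ and a disc containing both exchanged pieces. This gives (i) and (ii). In case (iii) the fibre of $\bar B$ is connected, so the lift can be deformed to the zero section over the disc. A lift over $W_0$ that is zero on $S^{p-1}\times S^{q-1}$ defines a class in $\bar C_*(W_0,\partial W)$, and the two ends of $W_0\times[0,1]$ define the same class.
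\end{proof}

\subsection{Approximation by torsion classes}
Call $x\in E^0(W)$ \textbf{reduced} if it vanishes at every point. Reduced classes are classified by the identity component $X=\Omega_0^\infty E$. Let $F$ be the homotopy fibre of the rationalization $X\to X_\QQ$, regarded as a subspace of $X$. On a compact manifold, a reduced class is torsion exactly when it lifts to $F$.

Since $\pi_1E$ is finite, $X_\QQ$ is simply connected. It is $\ZZ/p$-acyclic for every prime $p$, so $F\to X$ is an isomorphism on $\ZZ/p$-homology. Also $F$ is a connected infinite loop space with torsion homotopy groups, so it is $\QQ$-acyclic. Therefore
\[
H_*(X,F;\ZZ)=\tilde H_*(X;\QQ)=\bigoplus_{l\ge1}\Sym^l(\pi_*X\otimes\QQ),
\]
and this lies in even degrees. In particular $\Sigma^\infty(X/F)$ is a rational spectrum, so
\begin{equation}\label{rational}
\cB^k_r(X,F)=\bigoplus_{q\text{ even}}\tilde H_q(X;\QQ)\otimes\cB^k_{r-q}(pt),
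\end{equation}
and likewise for $\bar\cB$.

\begin{proposition}\label{approx}
If $C$ is rationally odd, then $\bar\cB^n_n(F)\to\bar\cB^n_n(X)$ is onto.
\end{proposition}
\begin{proof}
By \eqref{rational} and Lemma \ref{thom}, $\bar\cB^n_n(X,F)=0$.
\end{proof}

\begin{proposition}\label{additive}
Let $h$ be a homomorphism from $\cB^k_r(X,F)$ or $\bar\cB^k_r(X,F)$ to $\RR/\ZZ$. Suppose that $h(W,z,\zeta)$ depends on $z$ only through its class $x\in E^0(W)$, and is additive in $x$. Then $h=0$.
\end{proposition}
\begin{proof}
Multiplication by $2$ on $E$ induces a self-map $\mu$ of $(X,F)$, and $h\mu_*=2h$. On the summand of \eqref{rational} coming from $\Sym^l$, the map $\mu_*$ is multiplication by $2^l$. This summand is divisible, so $h$ vanishes on it when $l\ge2$.

The space $\Sym^1$ is the Hurewicz image of $\pi_*(X,F)=\pi_*X\otimes\QQ$. So the remaining summand is generated by triples with $W=D^q\times N$ and $z$ factoring through $D^q$. For these $x=0$, and hence $h=0$.
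\end{proof}

\subsection{Natural characters}
\begin{definition}
A \textbf{natural $C$-character} on a space $Z$ assigns a homomorphism $\phi(M,z):C_0(M)\to\RR/\ZZ$ to each $M\in\cO_n$ and each homotopy class $z:M\to Z$. It is required to be compatible with embeddings, and to vanish when $z$ is null-homotopic.
\end{definition}

Every $M\in\cO_n$ embeds in a closed $n$-manifold of which it is a retract up to homotopy: round the corners and take the double. We use this repeatedly.

\begin{lemma}\label{character}
A natural $C$-character $\phi$ on $Z$ defines a homomorphism $\bar\phi:\bar\cB^n_n(Z)\to\RR/\ZZ$ by
\[
\bar\phi(V,z,\xi)=\phi(M,z|_M)(\xi'),
\]
where $M\subset V$ lies in $\cO_n$ and $\xi'\in C_0(M)$ lifts $\xi$. If $\bar\phi=0$, then $\phi=0$.
\end{lemma}
\begin{proof}
We may enlarge $M$ to the complement of finitely many small open balls. Two such systems of balls can be shrunk to be disjoint, and $\xi$ lifts to the complement of their union. So it suffices to compare two lifts to the same complement. Their difference is carried by collars of the boundary spheres, on each of which $z$ is null-homotopic. Thus the value is well defined.

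It is additive under disjoint union, and invariant under surgery by Lemma \ref{surgery}(i) and (iii). The last claim follows by embedding $M$ in its double.
\end{proof}

\begin{corollary}\label{vanish}
Let $C$ be rationally odd. A natural $C$-character on $X$ that vanishes on all torsion classes $x$ is zero.
\end{corollary}
\begin{proof}
The map $\bar\phi$ vanishes on the image of $\bar\cB_n^n(F)$. Apply Proposition \ref{approx} and Lemma \ref{character}.
\end{proof}

\section{Torsors from the character diagram}\label{sec3}
Fix two differential $E$-functors $\hat E'$ and $\hat E$ on $\cO_n$.

\subsection{The difference of two functors}
Put $T=H^{-1}/c(E^{-1})$. This torus is both the kernel of $\beta$ and the kernel of $d$ in the character diagram. Define
\[
G=\frac{\{(y',y)\in\hat E'\times\hat E:\ \delta'y'=\delta y,\ ch'y'=ch\,y\}}{\{(i'\eta,i\eta):\ \eta\in\Omega^{-1}/\Omega_E^{-1}\}}.
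\]
The next lemma holds on any category of compact manifolds.

\begin{lemma}\label{difference}
There is a natural exact sequence $0\to T\to G\to E^0\to0$, with a natural additive section $o$ over the torsion subgroup $\Tor E^0$. Equivalences $\hat E'\to\hat E$ correspond bijectively to natural additive sections $s:E^0\to G$ extending $o$.
\end{lemma}
\begin{proof}
Lifts $y',y$ of a class $x$ have curvatures differing by an exact form, which can be removed by adding some $i\eta$ to $y$. So $G\to E^0$ is onto. Its kernel consists of the classes $[i'\eta',i\eta]$ with $d\eta'=d\eta$, and is identified with $T$ by $\eta-\eta'$. Put $o(\beta u)=[j'u,ju]$. This is well defined, since $j'=i'$ and $j=i$ on $T$.

The formula $s(\delta'y')=[y',\Phi y']$ matches natural additive sections with natural homomorphisms $\Phi$ compatible with $i$, $\delta$ and $ch$. Under this correspondence, $\Phi j'=j$ says that $s$ extends $o$.
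\end{proof}

\subsection{Reduction to reduced classes}\label{constants}
By the five lemma, $G(M)$ is the product of the values of $G$ on the components of $M$. Since $T(D^n)=0$, we have $G(D^n)=\pi_0E$. Pulling back along constant maps to $D^n$, one component at a time, gives the unique natural section over the locally constant classes. It agrees with $o$ where both are defined.

The functor $E^0$ is the direct sum of its locally constant and reduced parts. Every constant map factors through $D^n$, so it kills the elements of $G$ lying over reduced classes. Theorem \ref{main} therefore amounts to the following statement:
\begin{equation}\label{goal}
\parbox{0.8\textwidth}{Over the reduced classes, $G$ has exactly one additive section that extends $o$ and is natural for embeddings.}
\end{equation}
Until \eqref{goal} is proved, all classes $x$ are reduced.

\subsection{Open manifolds}
We use Anderson duality \cite{Yo75}, \cite[Appendix B]{HS05} in the following form. There is a spectrum $D$, with $\pi_kD$ finitely generated of the same rank as $\pi_{-k}E$, and a natural isomorphism $E^r_{\RR/\ZZ}(Z)\cong\Hom(D_r(Z),\RR/\ZZ)$ for finite complexes $Z$.

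From now on $C=\Sigma D$, which is rationally odd. For any manifold $U$ put
\[
J(U)=\Hom(\bar C_0(U),\RR/\ZZ).
\]
For $M\in\cO_n$ we have $J(M)=E^{-1}_{\RR/\ZZ}(M)$. The subgroup $T(M)$ is divisible and of finite index, so it consists of the characters vanishing on $\Tor C_0(M)$.

The fibre of $G(M)$ over $x$ is a $T(M)$-torsor. Let $P(M,x)$ be the $J(M)$-torsor induced from it. If $U$ is an $n$-manifold without boundary and without compact components, put
\[
P(U,x)=\varprojlim_{M\subset U}P(M,x|_M),
\]
the limit being over compact submanifolds of codimension zero. The groups $J(M)$ are compact, so this limit is nonempty, and it is a torsor under $\varprojlim J(M)=J(U)$. Note that $P(M,x)=P(\inter M,x)$.

These torsors pull back along open embeddings. They have additions $P(U,x)\times P(U,y)\to P(U,x+y)$, and a distinguished element $o$ when $x$ is torsion. The element $o$ is compatible with pull-backs and additions. We often omit restrictions from the notation.

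\subsection{Closed manifolds}
Level sets of functions may be closed, so we must extend $P$ to manifolds on which $G$ is not defined. Let $V$ be a closed connected $n$-manifold, $S\subset V$ a nonempty finite set, and $\Delta$ a union of small disjoint open balls around $S$. Then $x|_\Delta=0$. For $a\in P(V\setminus S,x)$ define the \textbf{residue}
\[
\res a:C_1(\Delta,\Delta\setminus S)\to\RR/\ZZ,\qquad \kappa\mapsto\langle a|_{\Delta\setminus S}-o,\partial\kappa\rangle .
\]

\begin{proposition}\label{residue}
Elements of residue zero exist, and they form a $J(V)$-torsor.
\end{proposition}
\begin{proof}
We have $\res(a+t)=\res a+t\circ\partial$ for $t\in J(V\setminus S)$, and an exact sequence
\[
C_1(V)\to C_1(\Delta,\Delta\setminus S)\xrightarrow{\partial}C_0(V\setminus S)\to\bar C_0(V)\to0 .
\]
Since $\RR/\ZZ$ is divisible, it suffices to show that $\res a$ vanishes on the image of $C_1(V)$.

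More generally, let $W$ be a compact $n$-manifold, $x$ a class that is torsion on $\partial W$, and $\zeta\in C_1(W,\partial W)$. Choose a compact submanifold $A\subset W$ of codimension zero that contains a collar of $\partial W$, meets every component, and has $x|_A$ torsion. For example, take a collar together with some balls. The closure $W_A$ of $W\setminus A$ has no closed components. Let $\zeta_A\in C_1(W_A,\partial W_A)$ be the image of $\zeta$, and choose $a\in P(W_A,x)$. On a collar of $\partial W_A$ the difference $a-o$ is defined, and we put
\[
\omega(W,x,\zeta)=\langle a-o,\partial\zeta_A\rangle .
\]

This does not depend on $a$, because $\partial\zeta_A$ vanishes in $C_0(W_A)$. Suppose $A'$ is another choice containing $A$ in its interior. Then $a-o$ is defined on $W_A\cap A'$, where $\partial\zeta_A$ and $\partial\zeta_{A'}$ are homologous, so $A$ and $A'$ give the same value. Any two choices can be shrunk to a common thin collar together with disjoint systems of balls, and these lie in the interior of a third choice. So $\omega$ does not depend on $A$.

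For each move in Lemma \ref{surgery}, choose $A$ to contain the glued or exchanged pieces. Then $W_A$, $x|_{W_A}$ and $\zeta_A$ are unchanged by the move. So $\omega$ is a homomorphism on $\cB^{n-1}_n(X,F)$. It is additive in $x$, hence zero by Proposition \ref{additive}. For $W=V$ and $A$ a union of balls around $S$, it equals $\pm(\res a)(\zeta)$.
\end{proof}

An element has zero residue at any point over which it extends. So for $S\subset S'$, restriction identifies the two torsors of Proposition \ref{residue}. Their common value is denoted $P(V,x)$. To restrict to a proper open subset, choose $S$ outside it.

Taking products over components, we now have a $J(U)$-torsor $P(U,x)$ for \emph{every} $n$-manifold $U$ without boundary. It is functorial for open embeddings, with additions and elements $o$ as before.

\begin{lemma}\label{isotopy}
Isotopic open embeddings $e_0,e_1:U'\to U$ induce the same map on $P$.
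\end{lemma}
\begin{proof}
Let $\gamma$ be a diffeomorphism of $U$ that is isotopic to the identity and supported in a small ball. Then $\gamma^*a-a\in J(U)$ vanishes on the complement of the ball. This complement carries every locally zero class, so $\gamma^*a=a$. By the fragmentation lemma \cite[Chapter 2]{Ba97}, the end map of a compactly supported isotopy is a product of such diffeomorphisms, so it also acts trivially.

It suffices to compare $e_0^*a$ and $e_1^*a$ on relatively compact open subsets of $U'$. On each of these, $e_0$ and $e_1$ differ by such an end map, by isotopy extension.
\end{proof}

\section{Technical preparations}\label{sec4}
\subsection{Holonomy along a submersion}
Let $N$ be an $(n+1)$-manifold and $f:N\to[0,1]$ a submersion with $\partial N=f^{-1}\{0,1\}$. We do not assume that $f$ is proper or onto. Write $N_t=f^{-1}(t)$. Let $x\in E^0(N)$, $\zeta\in\bar C_1(N,\partial N)$, $a\in P(N_0,x)$ and $b\in P(N_1,x)$.

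Cutting $\zeta$ along $N_t$, by the Mayer--Vietoris boundary map, gives slices $\xi_t\in C_0(N_t)$ with $\partial\zeta=\xi_1-\xi_0$. The local components of a slice are desuspensions of those of $\zeta$, so the slices are locally zero. Any two slices are homologous in the part of $N$ between them.

Choose a relatively compact open set $N'\subset N$ and a lift $\zeta'\in\bar C_1(N',\partial N')$ of $\zeta$, with slices $\xi'_t$. Choose a vector field $v$ on $N$ with $vf=1$. Choose a partition $0=t_0<\dots<t_r=1$ so fine that the flow of $v$ carries $N'\cap f^{-1}[t_{l-1},t_l]$ into $N_{t_l}$ for each $l$. We get open embeddings
\[
e_l:N'_{t_{l-1}}\to N_{t_l}\qquad\text{with}\qquad e_{l*}\xi'_{t_{l-1}}=\xi_{t_l}.
\]
Finally choose $a_l\in P(N_{t_l},x)$ with $a_0=a$ and $a_r=b$. Since $e_l$ is homotopic in $N$ to the inclusion, it preserves $x$. So we can define
\begin{equation}\label{holonomy}
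h_f(N,x,\zeta;a,b)=\sum_{l=1}^r\big\langle e_l^*a_l-a_{l-1},\ \xi'_{t_{l-1}}\big\rangle\in\RR/\ZZ .
\end{equation}
For a product $N=U\times[0,1]$ and $\zeta=\xi\times[0,1]$, this is $\langle b-a,\xi\rangle$.

\begin{lemma}\label{submersion}
The number \eqref{holonomy} is independent of the choices, and has the following properties.
\begin{enumerate}[(i)]
\item It is additive in $\zeta$, and additive in $(x,a,b)$.
\item Replacing $(a,b)$ by $(a+u_0,b+u_1)$ adds $\langle u_1,\xi_1\rangle-\langle u_0,\xi_0\rangle$.
\item It vanishes if $x$ is torsion and $a,b$ are the elements $o$.
\item It is unchanged if $N$ is replaced by an open subset, and $\zeta$ by a lift to that subset.
\item It is constant along a smooth family $f_\theta$ of such submersions.
\end{enumerate}
\end{lemma}
\begin{proof}
Adding $u$ to an intermediate $a_l$ changes two consecutive terms by $\langle u,\xi_{t_l}\rangle$ and $-\langle u,\xi_{t_l}\rangle$. So the sum does not depend on the intermediate $a_l$.

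Next insert a point $t$ between $t_{l-1}$ and $t_l$, and choose $a_*\in P(N_t,x)$. Let $O\subset N_t$ be the open set of points whose trajectory reaches level $t_l$. Then $e_l$ factors as $N'_{t_{l-1}}\xrightarrow{e'}O\xrightarrow{e''}N_{t_l}$. The set $N'\cap f^{-1}[t_{l-1},t]$ flows into $O$, so $e'_*\xi'_{t_{l-1}}=\xi'_t$ in $C_0(O)$. Hence
\[
\langle e''^*a_l-a_*,\xi'_t\rangle+\langle e'^*a_*-a_{l-1},\xi'_{t_{l-1}}\rangle=\langle e_l^*a_l-a_{l-1},\xi'_{t_{l-1}}\rangle,
\]
and the sum does not depend on the partition.

For a fine partition, enlarging $N'$ and pushing $\zeta'$ forward changes no term. Any two choices of $(N',\zeta')$ agree after enlargement. Two choices of $v$ are joined by a segment, which for a fine partition gives isotopies of the $e_l$, and Lemma \ref{isotopy} applies. This proves independence of all choices.

Properties (i)--(iv) follow from the formula by making compatible choices. For (iii), take every $a_l=o$.

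For (v), choose vector fields $v_\theta$, smooth in $\theta$, with $v_\theta f_\theta=1$. The time-dependent field $-(\partial_\theta f_\theta)v_\theta$ vanishes on $\partial N$. For $\theta$ near a given $\theta_0$, its flow defines open embeddings $\psi_\theta:N'\to N$ with $f_\theta\psi_\theta=f_{\theta_0}$. They are isotopic to the inclusion relative to the boundary, so they preserve $x$, $\zeta$, $a$ and $b$. By (iv), both $h_{f_\theta}$ and $h_{f_{\theta_0}}$ equal $h_{f_{\theta_0}}(N',x,\zeta';a,b)$.
\end{proof}

\subsection{Holonomy along a bordism}
A \textbf{cycle} is a triple $(V,x,\xi)$ with $V$ a closed $n$-manifold and $\xi\in\bar C_0(V)$. It is a \textbf{torsion cycle} if $x$ is torsion. A \textbf{bordism} from $(V_0,x_0,\xi_0)$ to $(V_1,x_1,\xi_1)$ is a triple $\mathbf W=(W,x,\zeta)$ with $W$ compact, $\partial W=V_0\sqcup V_1$, $x$ extending $x_0$ and $x_1$, and $\zeta\in\bar C_1(W,\partial W)$ satisfying $\partial\zeta=\xi_1-\xi_0$.

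Consecutive bordisms can be glued, by the Mayer--Vietoris sequences. The glued classes need not be unique, and any choice is called a composite.

Choose a Morse function $f:(W;V_0,V_1)\to([0,1];0,1)$ with critical set $S$ in the interior, and a lift $\tilde\zeta$ of $\zeta$ to $W\setminus S$. For $a\in P(V_0,x_0)$ and $b\in P(V_1,x_1)$ put
\[
h(\mathbf W;a,b)=h_f(W\setminus S,x,\tilde\zeta;a,b).
\]

\begin{proposition}\label{bordism}
The number $h(\mathbf W;a,b)$ is independent of $f$ and $\tilde\zeta$. It satisfies (i)--(iii) of Lemma \ref{submersion}, and is additive under disjoint unions and composites.
\end{proposition}
\begin{proof}
Two lifts differ by a class carried by punctured balls around $S$, where $x=0$. By (i), (iii) and (iv) they give the same value.

Any two Morse functions are joined by a smooth path $f_\theta$ of functions with the same boundary conditions, each with finitely many critical points, all interior \cite{Ce70}. The definition of $h$ makes sense for each $f_\theta$. For $\theta$ near $\theta_0$, the critical points lie in fixed disjoint closed balls around those of $f_{\theta_0}$. Lift $\zeta$ to the complement of these balls. By (iv) and (v) the value is locally constant in $\theta$, hence constant.

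For a composite, use a Morse function having the middle manifold as a regular level, and include that level in the partition. The other claims are immediate.
\end{proof}

\begin{proposition}\label{flat}
If $\mathbf W$ is a bordism between torsion cycles, then $h(\mathbf W;o,o)=0$.
\end{proposition}
\begin{proof}
Add a cylinder on the negative of the incoming cycle, and precompose with the bent cylinder from $\emptyset$ to $V_0\sqcup V_0$. By (iii) this does not change $h$, so we may assume $V_0=\emptyset$. Then $h$ is a function of triples representing elements of $\bar\cB^n_{n+1}(X,F)$. We check that it is invariant under the moves of Lemma \ref{surgery}.

Gluing on a bordism mapped into $F$ changes nothing, by Proposition \ref{bordism}. For a surgery, choose Morse functions on $W$ and $W'$ that agree on $W_0$. Let $N$ be $W_0$ with $S^{p-1}\times S^{q-1}$ and the critical points removed. By Lemma \ref{surgery}, the two cohomology classes agree on $N$, and the two homology classes have a common lift to $N$. By (iv), both holonomies equal the holonomy of $N$.

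So $h$ is a homomorphism on $\bar\cB^n_{n+1}(X,F)$. It is additive in $x$, hence zero by Proposition \ref{additive}.
\end{proof}

\section{Uniqueness of differential $E$-functors}\label{sec5}
\subsection{A canonical element on closed manifolds}
Let $(V,x,\xi)$ be a cycle and $a\in P(V,x)$. By Proposition \ref{approx} there is a bordism $\mathbf W$ from a torsion cycle to $(V,x,\xi)$. Define
\[
\tau(a,\xi)=h(\mathbf W;o,a).
\]
Fix also a bordism $\mathbf W'$ from $(V,x,\xi)$ to a torsion cycle. Proposition \ref{flat}, applied to a composite, gives $h(\mathbf W;o,a)=-h(\mathbf W';a,o)$. So $\tau$ does not depend on $\mathbf W$. It is additive under disjoint union, and every bordism satisfies
\begin{equation}\label{stokes}
h(\mathbf W;a,b)=\tau(b,\xi_1)-\tau(a,\xi_0).
\end{equation}

\begin{lemma}\label{sigma}
There is a unique $\sigma(V,x)\in P(V,x)$ with $\tau(\sigma(V,x),\xi)=0$ for all $\xi$. It is additive in $x$, and equals $o$ when $x$ is torsion.
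\end{lemma}
\begin{proof}
By Proposition \ref{approx} for the spectrum $C\vee C$, a single manifold $W$ with a single extension of $x$ can be used for two given classes $\xi,\xi'$. So $\tau(a,\xi)$ is additive in $\xi$, that is, $\tau(a,-)\in J(V)$. By Lemma \ref{submersion}(ii), $\tau(a+u,-)=\tau(a,-)+u$. This gives existence and uniqueness.

By Proposition \ref{approx} for the spectrum $E\vee E$, a single pair $(W,\zeta)$ can be used for two given classes $x,y$. So $\tau(a+b,\xi)=\tau(a,\xi)+\tau(b,\xi)$, and $\sigma$ is additive. If $x$ is torsion, a cylinder shows that $\tau(o,\xi)=0$.
\end{proof}

\begin{lemma}\label{local}
Let $M\in\cO_n$ be embedded in closed $n$-manifolds $V$ and $V'$, carrying classes $x$ and $x'$ that agree on $M$. Then $\sigma(V,x)$ and $\sigma(V',x')$ agree on $M$.
\end{lemma}
\begin{proof}
After shrinking $M$ slightly, we may assume its boundary is smooth. Glue
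\[
W=\big(V\times[0,\tfrac13]\big)\cup\big(M\times[\tfrac13,\tfrac23]\big)\cup\big(V'\times[\tfrac23,1]\big)
\]
and round the corners. Its boundary is $V\sqcup V'\sqcup V''$ for some closed manifold $V''$, and $x,x'$ extend to a class on $W$.

For $\xi\in C_0(M)$, the class $\xi\times[0,1]$ is locally zero. It makes $W$ a bordism from $(V,\xi)$ to $(V',\xi)\sqcup(V'',0)$. Use the elements $\sigma$ on all three boundary pieces. By \eqref{stokes} the holonomy is zero.

On the other hand, $\xi$ is carried by a relatively compact open set $U\subset\inter M$. Choose the Morse function to be the projection on $U\times[0,1]$. By Lemma \ref{submersion}(iv), the holonomy is $\langle\sigma(V',x')|_M-\sigma(V,x)|_M,\xi\rangle$.
\end{proof}

\subsection{Existence and uniqueness of $\Phi$}
\begin{proof}[Proof of Theorem \ref{main}]
We prove \eqref{goal}. Given $M\in\cO_n$ and $x$, embed $M$ in a closed manifold $V$ over which $x$ extends, and put
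\[
s(x)=\sigma(V,x)|_M\in P(M,x).
\]
By Lemma \ref{local}, this is well defined and natural for embeddings. By Lemma \ref{sigma}, applied to the double of $M$ with classes pulled back by the retraction, $s$ is additive and extends $o$.

We must show that $s(x)$ lies in $G(M)$, and not merely in the larger torsor $P(M,x)$. Choose $g\in G(M)$ over $x$. We need the character $g-s(x)\in J(M)$ to vanish on $\Tor C_0(M)$. Its restriction to that subgroup does not depend on $g$, is natural for embeddings, and is zero when $x$ is torsion.

Let $C'$ be the fibre of the rationalization $C\to C_\QQ$. The image of $C'_0(M)\to C_0(M)$ is exactly $\Tor C_0(M)$. Composing with this map gives a natural $C'$-character on $X$ that vanishes on torsion classes. The spectrum $C'$ is rationally trivial, hence rationally odd, so the character is zero by Corollary \ref{vanish}. Thus $s(x)\in G(M)$.

Finally, the difference of two sections as in \eqref{goal} takes values in $T\subset J$. It is a natural $C$-character on $X$ vanishing on torsion classes, so it is zero by Corollary \ref{vanish}.
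\end{proof}

\subsection{Naturality for all smooth maps}
Suppose now that both differential $E$-functors, and hence $G$ and $o$, are natural for all smooth maps between the manifolds on which they are defined.

\begin{lemma}\label{homotopy}
If $N\in\cO_n$, then homotopic maps $f_0,f_1:N\to M$ induce the same map on $G$.
\end{lemma}
\begin{proof}
The difference $f_0^*g-f_1^*g$ lies in $T(N)$. If the maps agree outside an interior ball, it vanishes, because the complement of the ball carries all of $C_0(N)$.

In general let $\Theta$ be a smooth homotopy, and let $N_1\subset\inter N$ be a compact submanifold of codimension zero that is a deformation retract of $N$. Choose functions $\rho_1,\dots,\rho_r\ge0$, supported in interior balls, whose sum is at most $1$ and equals $1$ on $N_1$. Consecutive maps in the sequence $p\mapsto\Theta(p,\rho_1(p)+\dots+\rho_l(p))$, $0\le l\le r$, agree outside a ball. The first is $f_0$, and the last agrees with $f_1$ on $N_1$. Since $T(N)=T(N_1)$, the claim follows.
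\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}(1)]
On locally constant classes the claim is clear from Section \ref{constants}. Fix $M\in\cO_n$ and a reduced class $x$. For $f:N\to M$ put
\[
\phi_{M,x}(N,f)=f^*s(x)-s(f^*x)\in T(N).
\]
By Lemma \ref{homotopy} and Theorem \ref{main}, this is a natural $C$-character on the space $M$. Lemma \ref{character} gives a homomorphism
\[
\bar\phi_{M,x}:\bar\cB^n_n(M)\to\RR/\ZZ .
\]
By Lemma \ref{thom}, $\bar\cB^n_n(M)=C''_0(M)$ for a rationally odd spectrum $C''$, namely the $n$-fold desuspension of the Thom spectrum of $\bar\cB^n_*$.

Now let $(M,x)$ vary. For an embedding $e:M_1\to M$ we have $\phi_{M_1,e^*x}(N,f)=\phi_{M,x}(N,ef)$, because $s$ is natural for $e$. If $x$ is torsion then $\phi_{M,x}=0$, because $o$ is natural for all maps. So $(M,x)\mapsto\bar\phi_{M,x}$ is a natural $C''$-character on $X$ vanishing on torsion classes. It is zero by Corollary \ref{vanish}. By Lemma \ref{character}, every $\phi_{M,x}$ is zero.
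\end{proof}

For $E=K$, the following consequence is the main theorem of \cite{Hu22}.

\begin{corollary}\label{global}
On the category of all compact manifolds with corners and all smooth maps, there is exactly one equivalence between any two differential $E$-functors.
\end{corollary}
\begin{proof}
For $n>\dim M$, the manifold $M\times D^{n-\dim M}$ lies in $\cO_n$, and its projection to $M$ is an isomorphism on $G$ by the five lemma. So the section on $\cO_n$ determines a natural section on all manifolds of dimension less than $n$. The uniqueness in Theorem \ref{main} shows that these sections are compatible as $n$ grows, and that there is no other.
\end{proof}

\subsection{Closed manifolds in K-theory}
For $E=K$ we have $C_0=K_1$. For a compact $n$-manifold $M$, let $M^\circ\in\cO_n$ be obtained by removing an open ball from each closed component. Then $J(M)\subset J(M^\circ)$. We need a splitting principle that does not raise the dimension.

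\begin{lemma}\label{splitting}
On compact $n$-manifolds and smooth maps, every natural homomorphism from $K$ to $T$ or to $\Tor K$ is zero.
\end{lemma}
\begin{proof}
A line bundle on an $n$-manifold is pulled back from $\CP^{n/2}$ if $n$ is even, and from $\CP^{(n-1)/2}\times[0,1]$ if $n$ is odd. Both target functors vanish there. So the homomorphism kills sums of line bundles. By doubling, it remains to consider a bundle $Q$ of rank $r$ on a closed manifold $V$.

Let $V'\subset\mathbf P(Q)$ be the zero set of a transverse section of $\mathcal O(1)^{\oplus(r-1)}$. It is a closed $n$-manifold, and the projection $p:V'\to V$ is complex oriented. The class $p_!(1)\in K(V)$ has rank one, since $r-1$ general hyperplanes in a fibre meet in one point. Hence it is a unit. By the projection formula, $p^*$ is injective on $K$ and on $K^{-1}_{\RR/\ZZ}$, and so on both target functors. The bundle $p^*Q$ splits off a line bundle. Iterating reduces to a sum of line bundles.
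\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}(2)]
Two equivalences differ by a natural homomorphism $K\to T$, so there is at most one.

For $g\in G(M)$ over $x$, put $\rho(g)=g|_{M^\circ}-s(x|_{M^\circ})\in T(M^\circ)$. This vanishes near each new boundary sphere, by naturality of $s$ and because $T$ vanishes on a slightly larger ball. So $\rho(g)\in J(M)$. The homomorphism $\rho:G\to J$ is the obvious map on $T$, and it kills the image of $o$.

We claim that $\rho$ is natural for every smooth map $f:N\to M$. Since $J(N)\subset J(N^\circ)$, we may assume $N\in\cO_n$. Then $N$ has the homotopy type of a complex of dimension less than $n$, so $f$ is homotopic to a map into $M^\circ$. The claim follows from Lemma \ref{homotopy} and part (1).

If $n$ is even, every class in $K_1(M)$ is locally zero, so $J(M)=K^{-1}_{\RR/\ZZ}(M)$. The map $\beta\rho$ descends to a natural homomorphism $K\to\Tor K$, which vanishes by Lemma \ref{splitting}. So $\rho$ is a retraction of $G$ onto $T$.

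If $n$ is odd and $M$ has no closed orientable component, then $K_1(M^\circ)\to K_1(M)$ is bijective. Indeed $K_0(M,M^\circ)=0$, and the map from $K_1(M)$ to the free group $K_1(M,M^\circ)$ vanishes rationally. Hence $T(M)=T(M^\circ)$, and $\rho$ is again a retraction onto $T$.

In both cases $x\mapsto g-\rho(g)$ is a natural additive section extending $o$.
\end{proof}

\section{Sharpness of the hypotheses}\label{sec6}
Let $\hat K$ be the usual differential K-theory. We first show that closed manifolds cannot be allowed in Theorem \ref{main}.

\begin{proposition}\label{closedfail}
For odd $n\ge3$, the functor $\hat K$ on $\cM_n$ has a nontrivial self-equivalence. For even $n\ge4$, there is a differential K-functor on $\cM_n$ that is not equivalent to $\hat K$.
\end{proposition}
\begin{proof}
It suffices to work with connected manifolds and extend by products. Let $V=S^1\times S^{n-1}$ for $n$ odd, and $V=\mathbf{RP}^2\times S^{n-2}$ for $n$ even. In both cases $K(V)$ modulo constants and torsion is $\ZZ$. Reduction modulo $2$ gives a diffeomorphism-invariant surjection $\lambda:K(V)\to\ZZ/2$.

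For $n$ odd, let $t$ be the element of order two in the circle $\ker(T(V)\to T(V^\circ))$. It is invariant under diffeomorphisms and is killed by every other morphism from a connected manifold. Take $y\mapsto y+\lambda(\delta y)j(t)$ on manifolds diffeomorphic to $V$, and the identity on all others. This is a nontrivial self-equivalence.

For $n$ even we have $T(V)=0$, and $\ker(K(V)\to K(V^\circ))$ has order two. Let $t\in K^{-1}_{\RR/\ZZ}(V)$ be the unique element for which $\beta t$ generates this kernel. It has order two and is invariant under diffeomorphisms. For every embedding $e:M\to V$ with $M\in\cO_n$, we have $e^*t\in T(M)$. Also $t|_{V^\circ}\ne0$, since $J(V)\subset J(V^\circ)$.

Keep the groups $\hat K$ and the maps $i,j,\delta,ch$. For each such embedding into a manifold diffeomorphic to $V$, replace the pull-back by
\[
y\mapsto e^*y+\lambda(\delta y)\,j(e^*t).
\]
The properties of $\lambda$ and $t$ show that this is a differential K-functor. An equivalence with $\hat K$ would be the identity on $\cO_n$ by Theorem \ref{main}, and on $V$ because $T(V)=0$. This contradicts $t|_{V^\circ}\neq0$.
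\end{proof}

On manifolds of all dimensions, $(\hat K,i,\delta,ch)$ is already unique \cite{BS10} and determines $j$ \cite{Hu22}. In a single dimension the arrow $j$ is needed, even if all smooth maps are allowed.

\begin{proposition}\label{noj}
On the objects of $\cO_{2m}$, with all smooth maps, there are $m$ quadruples $(\hat K_a,i,\delta,ch)$, $0\le a<m$, satisfying every condition of the character diagram that does not involve $j$. They are pairwise inequivalent, even as functors for embeddings.
\end{proposition}
\begin{proof}
Each $M\in\cO_{2m}$ has the homotopy type of a complex of dimension at most $2m-1$. Let $L(M)\subset\hat K(M)$ consist of the classes whose curvature has no component of degree $2m$. Every $2m$-form on $M$ is exact, so $L\to K$ is onto. Its kernel consists of the $i\eta$ for which the component $\eta_{2m-1}$ is closed. For $a\in\ZZ$, define on this kernel
\[
\lambda_a(i\eta)=a\,(m-1)!\,[\eta_{2m-1}]\in T(M).
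\]
This is well defined. If $\eta$ represents the Chern character of $u\in K^{-1}(M)$, then $(m-1)!\,[\eta_{2m-1}]$ is, up to sign, the desuspension of the Chern class $c_m(u)$. Every integral class of degree $2m-1$ on $M$ is pulled back from $S^{2m-1}$, and so vanishes in $T(M)$.

Pushing out $L$ along $\lambda_a$ gives an extension $0\to T\to G_a\to K\to0$. Put
\[
\hat K_a=(\hat K\times_KG_a)/\{(it,-t):t\in T\},
\]
with $i,\delta,ch$ induced from the first factor. The construction of $G$ in Section \ref{sec3} does not use $j$, and for the pair $\hat K_b,\hat K_a$ it gives $G_{a-b}$. An equivalence would split this extension. So it suffices to show that $G_a$ has no additive section natural for embeddings unless $m$ divides $a$.

Let $M$ be the complement of an open ball in $\CP^m$, a disc bundle over $\CP^{m-1}$, and let $x=[\mathcal O(1)]-1$. Pulling back a lift of $x$ from $\CP^{m-1}$ gives $y\in L(M)$. Since $T(M)=0$, any section sends $x$ to the image of $y$.

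The class $y$ extends to a lift of $x$ on $\CP^m$, because forms extend. On the ball this extension is $i\eta$ for some $\eta$, and Stokes' theorem gives
\[
\int_{S^{2m-1}}\eta=\int_{\CP^m}c(x)=\frac1{m!}.
\]
Therefore, on a collar of $\partial M$, the image of $y$ in $G_a$ equals $a/m\in T(S^{2m-1}\times[0,1])=\RR/\ZZ$. But $x$ vanishes on the collar, so a natural additive section forces this element to be zero.
\end{proof}

\begin{remark}
Constant maps cannot in general be removed from $\cO_n$ either. On a surface $M\in\cO_2$ we have $T(M)=H^1(M;\RR/\ZZ)$. The formula $y\mapsto y+\operatorname{rank}(\delta y)\,j(\tfrac12w_1(M))$ defines a nontrivial self-equivalence of $\hat K$ that commutes with all embeddings.
\end{remark}

\end{document}
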